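\documentclass{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Braid combing by cut and paste}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gonz\'alez-Meneses and Silvero proved that a pure braid on a surface with boundary can be combed in polynomial time, provided that its factors are written as straight line programs. They deduced a polynomial solution to the word problem. We derive both results from one observation: each standard generator acts on a polygonal model of the surface as three cut-and-paste moves. The proof uses no presentation of the braid group, treats orientable and non-orientable surfaces together, and needs no algorithm to reduce or compare compressed words.
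\end{abstract}

\section{Introduction}

A pure braid on a surface $S$ is a motion of $n$ points which never collide and which return to their starting positions. Up to homotopy, these motions form the group $P_n(S)$. If $S$ has boundary, every $\alpha\in P_n(S)$ factors uniquely as $\alpha_1\cdots\alpha_n$, where $\alpha_k$ belongs to a free group of motions of the $k$th point. Finding these factors is called {\it combing} the braid, and goes back to Artin~\cite{Artin} when $S$ is a disc.

The factors can be exponentially longer than the word representing $\alpha$. Nevertheless, Gonz\'alez-Meneses and Silvero~\cite[Theorem 5.2]{GMS} showed that they have short descriptions. If $S$ has genus $g$ and $p>0$ boundary components, and the word has length $m$, then a straight line program for $\alpha_k$ of size at most $19(2g+p+n)m$ can be found in time $O((g+p+n)m)$. They concluded that the word problem in $P_n(S)$ is solvable in polynomial time~\cite[Corollary 5.4]{GMS}.

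Theirs is the only proof of the combing theorem that we know. It starts from Bellingeri's presentation of $P_n(S)$~\cite{Bellingeri}, which has six families of relations, and derives six more. For non-orientable surfaces it appeals to another presentation~\cite{GG}. Each factor is written as a product of conjugates, this product is encoded, and the relations are turned into production rules. The word problem then requires Lohrey's algorithm for reducing compressed words~\cite{Lohrey} and Plandowski's algorithm for comparing them~\cite{Plandowski}.

In this paper the presentations and the two algorithms are replaced by a single operation: cut a polygon along a diagonal, and glue the pieces together along another side. We show that every generator of $P_n(S)$ amounts to three such moves. A move replaces each letter of the word of a loop by at most three letters. This gives the combing theorem, with $14$ in place of $19$. A move also changes the number of times that a simple arc runs between two given sides, in a way which is easy to compute. This solves the word problem. Apart from elementary topology of surfaces, the only result we quote is the Fadell--Neuwirth exact sequence, which is needed to define the factors.

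The tools are not new. Cutting and pasting comes from the classification of surfaces, and it induces Whitehead automorphisms~\cite{Whitehead}. Its use to factor mapping classes is studied in~\cite{ABP,Bene}. The passage from a sequence of substitutions to a straight line program is taken from Schleimer~\cite{Schleimer}, and it also underlies~\cite{GMS}. Detecting a braid by its action on loops is Artin's idea; see~\cite{BB} for surfaces. Counting arcs between sides is the method of $\pi_1$-train tracks of Birman and Series~\cite{BS}. Hamidi-Tehrani~\cite{HT} used it to solve the word problem in mapping class groups of orientable surfaces, treating each type of generator separately and then removing backtracks. For a fixed orientable surface there is now a quasi-linear algorithm~\cite{BellSchleimer}, and we claim no record of speed. Our contribution is the uniform three-move description of the generators, and the short proofs that it allows.

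The paper is organized as follows. Section~\ref{S:braids} describes the polygon, the generators and the combed normal form. Section~\ref{S:moves} introduces the three moves. The combing theorem is proved in Section~\ref{S:combing}, and the word problem is solved in Section~\ref{S:word}.

\section{Braids on a surface with boundary}\label{S:braids}

Let $S$ be a compact, connected surface of genus $g$ with $p>0$ boundary components. Put $r=2g+p-1$ if $S$ is orientable and $r=g+p-1$ otherwise, and write $j_k=r+k$. We replace $p-1$ of the boundary components by punctures, which does not affect the braid groups. Paths are multiplied from left to right.

For $k\geq 0$, let $\Pi_k$ be a polygon with one {\it free} side, followed by $2(r+k)$ sides labelled
$$
\begin{array}{ll}
x_1x_2\bar x_1\bar x_2\cdots x_{2g-1}x_{2g}\bar x_{2g-1}\bar x_{2g}\quad x_{2g+1}\bar x_{2g+1}\cdots x_{r+k}\bar x_{r+k} & \mbox{if $S$ is orientable,}\\[4pt]
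x_1\bar x_1\cdots x_g\bar x_g\quad x_{g+1}\bar x_{g+1}\cdots x_{r+k}\bar x_{r+k} & \mbox{otherwise.}
\end{array}
$$
We obtain $S$ by gluing each $x_i$ to $\bar x_i$. The first $g$ pairs of the second list are {\it twisted}, so that they form crosscaps. All other pairs are glued in the orientable way. The free side becomes the boundary circle. Each of the last $p-1+k$ pairs becomes a {\it slit}, an arc running from that circle to an interior point called its {\it tip}. The first $p-1$ tips are the punctures, and the others are the marked points $p_1,\ldots,p_k$. Closing the last slit of $\Pi_k$ gives $\Pi_{k-1}$.

Fix a point $*$ inside the free side, and let $G_k=\pi_1(S\setminus\{p_1,\ldots,p_k\},*)$. The {\it word} of a loop is obtained by writing $x$ each time the loop leaves the polygon through the side $x$. The surface without the corners retracts onto the graph dual to the labelled sides, so this identifies $G_k$ with the free group on $x_1,\ldots,x_{r+k}$, where $\bar x=x^{-1}$.

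\begin{definition}
Let $1\leq k\leq n$ and $1\leq i<j_k$. Close the slit of $p_k$ in $\Pi_n$, so that $p_k$ lies inside the polygon. In the braid $A_{i,j_k}$, the point $p_k$ leaves through $x_i$, re-enters through $\bar x_i$ and returns to its position, meeting no other side. The remaining points do not move.
\end{definition}

These are the usual generators; Remark~\ref{R:conventions} compares conventions. By Fadell and Neuwirth~\cite{FN}, forgetting the last strand gives an exact sequence
$$
1\rightarrow \pi_1(S\setminus\{p_1,\ldots,p_{k-1}\},p_k)\rightarrow P_k(S)\rightarrow P_{k-1}(S)\rightarrow 1,
$$
where $P_0(S)=1$. Slide $p_k$ down its slit and along the boundary to $*$. The kernel becomes $G_{k-1}$, with $A_{i,j_k}=x_i$. Adding a constant strand at $*$ to braids in the interior of $S$ defines a section, which sends $A_{i,j}$ to $A_{i,j}$. Hence $P_k(S)=P_{k-1}(S)\ltimes G_{k-1}$.

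\begin{definition}
The {\bf combed normal form} of $\alpha\in P_n(S)$ is its unique expression $\alpha=\alpha_1\cdots\alpha_n$ with $\alpha_k\in G_{k-1}=\langle A_{i,j_k}:\ i<j_k\rangle$ for every $k$.
\end{definition}

If a word $w$ represents $\alpha$, let $w^{(k)}$ be the result of erasing its letters with second index greater than $j_k$. Forgetting the last $n-k$ strands shows that $w^{(k)}$ represents $\alpha_1\cdots\alpha_k\in P_k(S)$.

Finally, $P_k(S)$ acts on $G_k$ by conjugation in $P_{k+1}(S)$, and we write $f^u=u^{-1}fu$. Suppose that $h_t$ is an isotopy of $S$ which starts at the identity, fixes the boundary, and moves $p_1,\ldots,p_k$ along the braid $u$. The square $(s,t)\mapsto (h_t(p_1),\ldots,h_t(p_k),h_t(f(s)))$ in the configuration space shows that $fu=u\,h_1(f)$, that is,
\begin{equation}\label{E:drag}
f^u=h_1(f).
\end{equation}

\section{Cutting and pasting}\label{S:moves}

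Consider a polygon for $S$ with one free side and the other sides glued in labelled pairs. Let $H=U\,b\,V$ be a block of consecutive labelled sides which contains $b$ but not $\bar b$.

\begin{definition}
The {\bf move} $(H,b)$ cuts off the sides in $H$ along a diagonal, and pastes the two pieces together by gluing $b$ to $\bar b$. The copies of the diagonal become the new sides $b$ and $\bar b$, with $b$ on the piece containing the free side. If $H$ consists of $b$ alone, the move does nothing.
\end{definition}

In the list of sides, $H$ is replaced by $b$, and the old $\bar b$ is replaced by $V\,\bar b\,U$. This last block is reversed if the pair $b,\bar b$ is twisted.

A move does not alter the loops in $S$, but it changes their words. The loop with word $x$ crosses the diagonal on its way out if $x\in H$, and on its way back if $\bar x\in H$. Crossings of the old pair $b,\bar b$ are no longer recorded. So words change by the substitution
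\begin{equation}\label{E:subst}
b\mapsto b,\qquad \bar b\mapsto \bar b,\qquad x\mapsto b^{[x\in H]}\;x\;\bar b^{\,[\bar x\in H]}\quad (x\neq b,\bar b),
\end{equation}
where a bracket equals $1$ if its condition holds and $0$ otherwise.

Now let $u=A_{i,j}^{\pm1}\in P_k(S)$. Let $y=x_j$ be the slit of the moving point, and let $a=x_i^{\pm1}$ be the side through which that point leaves. Starting from $\Pi_k$, we perform three moves.
\begin{itemize}
\item[(M1)] {\it Bring the slit next to $a$.} Apply $(Uy,y)$, where $U$ is the block between $a$ and $y$. This turns $a\,U\,y\,\bar y$ into $a\,y\,\bar y\,U$.
\item[(M2)] {\it Pass it through $a$.} Apply $(a\,y\,\bar y,a)$. The slit reappears beside $\bar a$, as $y\,\bar y\,\bar a$ if $a$ is untwisted and as $\bar a\,\bar y\,y$ if $a$ is twisted. In the twisted case we then exchange the names $y$ and $\bar y$, and count this as part of the move and of its substitution.
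\item[(M3)] {\it Bring it back.} Apply $(\bar yV,\bar y)$, where $V$ is the block of sides after $\bar y$ with index less than $j$. This turns $y\,\bar y\,V$ into $V\,y\,\bar y$.
\end{itemize}
The resulting polygon $\Pi'$ has the same list of sides as $\Pi_k$. The same pairs are twisted at every stage, since a piece is turned over only in (M2), and that piece carries both $y$ and $\bar y$.

\begin{proposition}\label{P:three}
There is a homeomorphism $h$ of $S$, fixing the boundary, which takes each side of $\Pi'$ to the side of $\Pi_k$ with the same label and satisfies $h(f)=f^u$ for all $f\in G_k$. Consequently, the substitutions of {\rm (M1), (M2)} and {\rm (M3)}, applied in this order, transform a word for $f$ into a word for $f^u$.
\end{proposition}

\begin{proof}
Regard the sides as arcs in $S$. Let $D$ be the polygon obtained from $\Pi_k$ by closing the slit $y$, and let $q\in D$ be the tip of that slit. Moves (M1) and (M3) change only the slit. Move (M2) changes only the arc $a$. It replaces it by an arc $a'$ with the same ends, such that $a$ and $a'$ bound a bigon in $D$ containing $q$.

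Push $a'$ across this bigon onto $a$, by an isotopy supported in a slightly wider bigon with the same two ends. The other arcs bounding $D$ stay fixed, while $q$ leaves $D$ through $a$ and re-enters through $\bar a$. The slit of $\Pi'$ is carried to an arc in $D$, from the new position of $q$ to the corner where the original slit ended. As $D$ is a disc, an isotopy fixing its boundary takes this arc onto the original slit.

Let $h$ be the result of these two isotopies. During them $q$ describes the braid $u$, and the other marked points, being corners of $D$, do not move. So $h(f)=f^u$ by~\eqref{E:drag}. The map $h$ takes $\Pi'$ to $\Pi_k$ and fixes the free side pointwise, so it respects the labels. Therefore the word of $h(f)$ in $\Pi_k$ is the word of $f$ in $\Pi'$, which is computed by the three substitutions.
\end{proof}

\begin{remark}\label{R:conventions}
We will never multiply out the three substitutions, but doing so recovers the known relations. Let $u=A_{i,j}$ with $a=x_i$ untwisted, and order the sides as in $\Pi_k$. Then $y^u=ay\bar a$, and for $x\neq y,\bar y$,
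$$
x^u=L(x)\,x\,L(\bar x)^{-1},\qquad
L(x)=\left\{\begin{array}{ll}
ay\bar a & \mbox{if } a<x<\bar a,\\
ay\bar a\bar y & \mbox{if } \bar a\leq x<y,\\
1 & \mbox{otherwise.}
\end{array}\right.
$$
These are the six families of~\cite[Theorem 2.1]{GMS}, with the same indices. In the non-orientable case, the generators $\rho_{k,l}$ and $B_{l,k}$ of~\cite{GG} correspond to $A_{g+1-l,j_k}^{-1}$ and $A_{j_l,j_k}$. Our proofs do not depend on the order in which handles, crosscaps and punctures are listed.
\end{remark}

\section{Combing with straight line programs}\label{S:combing}

A {\it straight line program}, or {\it compressed word}, is a finite ordered list of rules $X\rightarrow W$, one for each non-terminal symbol $X$. Here $W$ is a possibly empty word in the terminal letters and the earlier non-terminals. The last non-terminal is the {\it root}, and expanding it until only terminal letters remain gives the {\it evaluation}. The {\it size} is the total length of the words $W$. As in~\cite{GMS}, handling a letter or an index counts as one step.

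Let $w$ represent $\alpha\in P_n(S)$, fix $k$, and put $N=j_k-1$. We use the $2N$ letters $x_i^{\pm1}=A_{i,j_k}^{\pm1}$ of $G_{k-1}$, together with one extra letter $z$. Read $w^{(k)}$ from left to right, and for each of its letters $u$ write down:
\begin{itemize}
\item if $u=A_{i,j_k}^{\pm1}$, the substitution $z\mapsto z\,x_i^{\pm1}$, which fixes all other letters;
\item otherwise, the three substitutions associated to $u$ in $\Pi_{k-1}$, each one fixing $z$.
\end{itemize}
Call the resulting list $\theta_1,\ldots,\theta_M$. The compressed word $\mathbb A_k$ has, for each letter $x$ and each $s=M,\ldots,1$, the rule
$$
X_{x,s}\rightarrow X_{v_1,s+1}\cdots X_{v_d,s+1},\qquad\mbox{where } \theta_s(x)=v_1\cdots v_d.
$$
Here $X_{z,M+1}$ stands for the empty word, and $X_{x,M+1}$ stands for the terminal letter $x$ when $x\neq z$. The root is $X_{z,1}$. If $M=0$, we take a single rule producing the empty word.

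\begin{theorem}\label{T:main}
Let $S$ be a compact, connected surface, orientable or not, of genus $g$ with $p>0$ boundary components. Let $\alpha\in P_n(S)$ be given by a word $w$ of length $m$ in the letters $A_{i,j}^{\pm1}$. For each $k=1,\ldots,n$, the compressed word $\mathbb A_k$ evaluates to a word in $\{A_{i,j_k}^{\pm1}\}_{i<j_k}$ representing the factor $\alpha_k$ of the combed normal form. It has size at most $14(2g+p+n)m$, and it is computed in time $O((g+p+n)m)$.
\end{theorem}

\begin{proof}
Suppose that a prefix of $w^{(k)}$ represents $\beta f$, with $\beta\in P_{k-1}(S)$ and $f\in G_{k-1}$. Appending the next letter $u$ gives $\beta\,(fu)$ if $u$ has second index $j_k$, and $(\beta u)\,f^u$ otherwise. The substitutions associated to $u$ send $zf$ to $zfu$ in the first case, and to $zf^u$ in the second, by Proposition~\ref{P:three}. Starting from $f=1$, we find that $\theta_M\circ\cdots\circ\theta_1(z)$ is $z$ followed by a word for $\alpha_k$. By descending induction on $s$, the symbol $X_{x,s}$ evaluates to $\theta_M\circ\cdots\circ\theta_s(x)$ with $z$ erased. So the root evaluates to a word for $\alpha_k$.

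By~\eqref{E:subst}, the rules for (M1) have total length at most $3(2N-2)+3$, as $y$, $\bar y$ and $z$ are fixed. The same holds for (M3). The rules for (M2) have total length $2N+5$, as only $y$ and $\bar y$ change. These numbers add up to $14N-1$. A letter with second index $j_k$ contributes only $2N+2$. Hence the size is at most $14Nm$, and $N<2g+p+n$. Each substitution is read off from the list of sides in $O(N)$ steps, which gives the running time.
\end{proof}

\begin{example}
Let $S$ be the M\"obius band, $w=A_{1,3}A_{1,2}\in P_2(S)$ and $k=2$. The polygon $\Pi_1$ reads $a\,\bar a\,y\,\bar y$, where $a=x_1$ is twisted and $y=x_2$. The first letter of $w$ gives one substitution. The second gives the moves $(\bar ay,y)$, $(ay\bar y,a)$ and $(\bar y,\bar y)$. Thus
$$
z\ \mapsto\ z\,a\ \mapsto\ z\,a\bar y\ \mapsto\ z\,a\,ay\bar a\ \mapsto\ z\,a\,ay\bar a,
$$
and $\alpha_2=A_{1,3}^2A_{2,3}A_{1,3}^{-1}$.
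\end{example}

\section{The word problem}\label{S:word}

One could now test whether $\alpha_k=1$ by applying the algorithms of~\cite{Lohrey,Plandowski} to $\mathbb A_k$. Instead, we follow a simple arc through the same three moves.

Let $\gamma$ be a simple arc with both ends on the free side, which avoids the corners and is transverse to the sides. It represents an element of $G_k$, and it appears in the polygon as a family of disjoint {\it chords}. We call $\gamma$ {\it taut} if each chord joins two different sides. Its word is then reduced, since a subword $x\bar x$ would come from a chord with both ends on $\bar x$. The length of this word is the number of chords minus one. The {\it table} of $\gamma$ records how many chords join each pair of sides.

\begin{lemma}\label{L:table}
Let $\gamma$ be taut in a polygon with $d$ sides, and perform a move. Then $\gamma$ is isotopic to an arc which is taut in the new polygon and has at most twice as many chords. The new table can be computed from the old one with $O(d^2)$ additions, subtractions and comparisons.
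\end{lemma}

\begin{proof}
Take the polygon to be strictly convex, and straighten the chords. Cutting along the diagonal splits in two each chord with exactly one end in $H$, and leaves the others alone. So the tables of the two pieces are obtained by adding entries, and every chord still joins two different sides.

Now number consecutively the points of $\gamma$ on the seam along which the pieces are pasted. In each piece the chords leaving the seam are disjoint, so their other ends advance monotonically around that piece. Hence the points joined to a given side $e$ form an interval $I_e$ of integers, whose ends are given by partial sums of the table. After pasting, two sides $e,e'$ from different pieces are joined by $|I_e\cap I_{e'}|$ chords. The entries for two sides from the same piece do not change. Every newly formed chord has its ends in different pieces, so the arc is taut.
\end{proof}

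\begin{lemma}\label{L:test}
Let $\alpha=\alpha_1\cdots\alpha_n$ be a combed normal form, and let $y=x_{j_k}\in G_k$. Then $\alpha_k=1$ if and only if the reduced word of $y^{\alpha_1\cdots\alpha_k}$ has length one.
\end{lemma}

\begin{proof}
The substitutions associated to $A_{i,j}^{\pm1}$ with $j<j_k$ fix $y$. So the element in question is $y^{\alpha_k}$, which equals $y$ if $\alpha_k=1$.

Write $\equiv$ for equality in $G_{k-1}$, the quotient of $G_k$ by the relation $y=1$. Let $u=A_{i,j_k}^{\pm1}$ and $a=x_i^{\pm1}$. By~\eqref{E:subst}, each of the three substitutions associated to $u$ induces the identity on this quotient. The first and third fix $y$, and the second sends it to $ay^{\pm1}\bar a$. Thus $f^u\equiv f$ for all $f$, and $y^u=cy^{\pm1}c^{-1}$ with $c\equiv a$. By induction on the length of a word for $\alpha_k$, we get $y^{\alpha_k}=\ell y^{\pm1}\ell^{-1}$ with $\ell\equiv\alpha_k$. If $\alpha_k\neq1$, then $\ell$ is not a power of $y$, so this conjugate has reduced length at least three.
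\end{proof}

\begin{corollary}[Word problem]
Let $S$ be as in Theorem~\ref{T:main}. Whether two words $w_1,w_2$ of lengths $m_1,m_2$ in the letters $A_{i,j}^{\pm1}$ represent the same element of $P_n(S)$ can be decided in time and space polynomial in $g$, $p$, $m_1$ and $m_2$.
\end{corollary}

\begin{proof}
Let $w=w_1w_2^{-1}$ represent $\alpha$, and put $m=m_1+m_2$. For each $k$, start in $\Pi_k$ with the taut arc representing $y=x_{j_k}$. It has two chords, which join the free side to $y$ and to $\bar y$. For each letter of $w^{(k)}$, perform the three moves and update the table by Lemma~\ref{L:table}. By Proposition~\ref{P:three}, the table of an arc $\gamma$ in $\Pi'$ is the table of $h(\gamma)$ in $\Pi_k$. So we end with the table of a taut arc representing $y^{\alpha_1\cdots\alpha_k}$. By Lemma~\ref{L:test}, $\alpha=1$ if and only if this arc has exactly two chords for every $k$.

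No arc in the computation has more than $2^{3m+1}$ chords. The whole test therefore takes $O(n(g+p+n)^2m)$ operations on integers with $O(m)$ bits.

Finally, we may assume that $n\leq 2m$. Indeed, if $j_k$ is not an index of any letter of $w$, then $p_k$ does not move and no point crosses its slit. Sliding $p_k$ to $*$ shows that $\alpha$ comes from a braid on the other points by adding a constant strand at the boundary. Deleting that strand and renumbering does not change whether $\alpha$ is trivial.
\end{proof}

\end{document}
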